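\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmFS}{Theorem}
\newtheorem*{repA}{Theorem \ref{dirichlet}}
\newtheorem*{repB}{Theorem \ref{sharp}}
\newtheorem*{repC}{Theorem \ref{power}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\qint}{q_{\mathrm{int}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharper intrinsic Dirichlet theorems]{Sharper intrinsic Dirichlet theorems for rational iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishman and Simmons proved that every point of the limit set of a rational iterated function system is within $Kq^{\gamma-1}(\log Q)^{-1/\delta}$ of a rational point $p/q$ of that set with $q\le Q$. We show that the dimension $\delta$ can be replaced by that of the subsystem on which the maximum defining $\gamma$ is attained. If this subsystem is a single map, the logarithmic factor can be replaced by $\exp(-c\sqrt{\log Q})$. For the intrinsic denominator these bounds are optimal, up to the constants, for every strongly separated system. We then turn to reduced denominators and show that, under a divisibility condition on the contraction ratios, the exponent $\gamma$ itself can be lowered. The last section shows that the method needs a condition of this kind.
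\end{abstract}
\maketitle

\section{Introduction}

Mahler \cite{Mahler} asked how well the irrational points of the ternary Cantor set can be approximated by its rational points. Broderick, Fishman and Reich \cite{BFR} proved an analogue of Dirichlet's theorem for this problem, and Fishman and Simmons \cite{FS} extended it to the following class of sets.

\begin{definition}
A \emph{rational IFS} is a finite family $(u_a)_{a\in E}$, $\#E\ge2$, of maps
\[
u_a(x)=\lambda_ax+t_a,\qquad \lambda_a=p_a/q_a,\qquad p_a,q_a\in\Z,\quad 0<|p_a|<q_a,\quad t_a\in\Q.
\]
Its \emph{limit set} $J$ is the image of the coding map $\pi(\omega)=\lim_n u_{\omega_1}\circ\dots\circ u_{\omega_n}(0)$, $\omega\in E^\N$. The IFS is \emph{strongly separated} if the sets $u_a(J)$ are disjoint. We put
\[
\gamma:=\max_{a\in E}\frac{\log|p_a|}{\log q_a}\in[0,1).
\]
\end{definition}

\begin{thmFS}[{\cite[Theorem 2.1]{FS}}]
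Assume the open set condition and that $q_at_a\in\Z$ for all $a$. Let $\delta=\dim_HJ$. There is $K$ such that for all $x\in J$ and $Q\ge\max_aq_a$, some $p/q\in J$ with $q\le Q$ satisfies
\begin{equation}\label{FSbound}
|x-p/q|\le Kq^{\gamma-1}(\log Q)^{-1/\delta}.
\end{equation}
\end{thmFS}

Schleischitz \cite{Sch} removed both assumptions and treated higher dimensions, with a weaker power of the logarithm when the contraction ratios are unequal. Fishman, Merrill and Simmons \cite{FMS} used de Bruijn sequences to prove that, for missing digit sets, \eqref{FSbound} is optimal when $q$ is the unreduced \emph{intrinsic denominator} of \cite{FS}, which we recall in \eqref{qint}. The metric theory for that denominator is developed in \cite{FS,TWW,Baker,Daviaud}. As far as we know, \eqref{FSbound} has remained the best general bound that is valid at every point.

Call a letter $a$ \emph{extremal} if $|p_a|=q_a^\gamma$, and let $E_*$ be the set of extremal letters. If $\#E_*\ge2$, define $\delta_*>0$ by $\sum_{a\in E_*}|\lambda_a|^{\delta_*}=1$. For $c>0$ put
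\[
\Psi_c(Q):=\begin{cases}(\log Q)^{-1/\delta_*}&\text{if }\#E_*\ge2,\\ \exp\bigl(-c\sqrt{\log Q}\bigr)&\text{if }\#E_*=1.\end{cases}
\]

\begin{repA}
For every rational IFS there are $c,K,Q_0>0$ such that for all $x\in J$ and $Q\ge Q_0$, some $p/q\in J$ with intrinsic denominator $q\le Q$ satisfies
\[
|x-p/q|\le Kq^{\gamma-1}\Psi_c(Q).
\]
\end{repA}

No separation is assumed here. Under the open set condition $\delta_*<\delta$ unless $E_*=E$. Hence the theorem improves \eqref{FSbound} unless all the numbers $\log|p_a|/\log q_a$ coincide. When their maximum is attained only once, the gain exceeds every power of $\log Q$. For the intrinsic denominator this is the correct order.

\begin{repB}
For every strongly separated rational IFS there are $C,K'>0$ with the following property. For each large $Q$ there is $x\in J$ such that
\[
|x-p/q|\ge K'q^{\gamma-1}\Psi_C(Q)
\]
for all $p/q\in J$ with intrinsic denominator $q\le Q$.
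\end{repB}

In particular \eqref{FSbound} is sharp in this sense exactly when $E_*=E$. This includes the systems with $p_a=\pm1$ and unequal $q_a$, which are not covered by \cite{FMS}. Unlike in \cite{FMS}, our point $x$ may depend on $Q$.

For strongly separated systems, any further gain from eventually periodic words must therefore come from cancellation in the fractions. Our main result produces enough cancellation, near every point, to change the exponent.

\begin{definition}
A letter $a$ is \emph{resonant} if the semigroup generated by the IFS contains two noncommuting maps whose ratios lie in $\Z[1/p_a]$.
\end{definition}

\begin{repC}
Suppose that the fractions $p_a/q_a$ are reduced and that every extremal letter is resonant. There are $\kappa,Q_0>0$ such that for all $x\in J$ and $Q\ge Q_0$, some $p/q\in J$ with $q\le Q$ satisfies
\[
|x-p/q|\le Q^{\gamma-1-\kappa}\le q^{\gamma-1}Q^{-\kappa}.
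\]
\end{repC}

Reducing the fractions $p_a/q_a$ can only lower $\gamma$, so the first hypothesis is a normalization. Letting $Q\to\infty$, we see that every irrational $x\in J$ then has infinitely many approximations $p/q\in J$ with $|x-p/q|\le q^{\gamma-1-\kappa}$.

The following strongly separated systems illustrate the results. The last column gives the factor that replaces $(\log Q)^{-1/\delta}$ in \eqref{FSbound}.
\[
\begin{array}{l|l|l}
\text{maps}&\gamma&\text{new factor}\\ \hline
x/3,\ (2x+3)/5&\log2/\log5&\exp(-c\sqrt{\log Q})\\
x/4,\ (2x+3)/5,\ (x+6)/4&\log2/\log5&Q^{-\kappa}\\
2x/9,\ (3x+5)/8&\log3/\log8&Q^{-\kappa}
\end{array}
\]
In the last line, resonance comes from the ratios $2/9$ and $(2/9)^3(3/8)=3^{-5}$.

The rationals in Theorem \ref{power} have codings of period $O(\log Q)$. Section \ref{optimality} shows that such rationals give no power saving if $p_a$ is coprime to all the $q_b$ for some extremal $a$, as in the first example.

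We do not determine the best exponent for reduced denominators. We obtain no improvement for the ternary Cantor set, where $E_*=E$ and no letter is resonant. We also do not know whether a power saving holds for the system $x/4,\ (2x+3)/5$, to which neither Theorem \ref{power} nor Section \ref{optimality} applies.

\section{A Dirichlet-type theorem via the extremal letters}

We write $\omega_i^j=\omega_i\cdots\omega_j$, and $\sigma$ for the shift. For a finite word $w$ of length $|w|=n$, let $u_w=u_{w_1}\circ\dots\circ u_{w_n}$ and $t_w=u_w(0)$. Define $p_w,q_w,\lambda_w$ as the products over the letters of $w$. Unless stated otherwise, constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the IFS.

Let $D\in\N$ be minimal with $Dq_at_a\in\Z$ for all $a$; in \cite{FS}, $D=1$. Then $Dq_wt_w\in\Z$ for all $w$. For $w$ nonempty, the point
\[
\pi(vw^\infty)=t_v+\frac{\lambda_vt_w}{1-\lambda_w}
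\]
can therefore be written as a fraction with denominator
\begin{equation}\label{qint}
\qint(v,w):=Dq_v(q_w-p_w)\asymp q_{vw}.
\end{equation}
Its \emph{intrinsic denominator} is the least value of \eqref{qint} over all such representations.

Put $\eta(w):=\gamma\log q_w-\log|p_w|$. This is additive, zero on extremal letters and positive on the other letters, and
\begin{equation}\label{eta}
|\lambda_w|=q_w^{\gamma-1}e^{-\eta(w)}.
\end{equation}
Fix $\eta_0>0$ with $\eta(b)\ge\eta_0$ for all $b\notin E_*$.

If $\#E_*\ge2$, the \emph{weight} of a word $\zeta$ over $E_*$ is $m(\zeta):=|\lambda_\zeta|^{\delta_*}$. The weights define a Bernoulli probability measure on $E_*^\N$. Let $m_0=\min_{a\in E_*}m(a)$. For $0<\rho<1$, let $P(\rho)$ be the set of words over $E_*$ that have weight at most $\rho$ and have no proper prefix of weight at most $\rho$. Their weights lie in $(m_0\rho,\rho]$ and sum to $1$. For small $\rho$ their lengths are $\asymp\log(1/\rho)$.

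\begin{theorem}\label{dirichlet}
There are $c,K,Q_0>0$ such that for all $x\in J$ and $Q\ge Q_0$, some $p/q\in J$ with intrinsic denominator $q\le Q$ satisfies $|x-p/q|\le Kq^{\gamma-1}\Psi_c(Q)$.
\end{theorem}

\begin{proof}
Let $x=\pi(\omega)$, and let $N\asymp\log Q$ be maximal with $2D(\max_aq_a)^N\le Q$. As in \cite{BFR,FS}, we turn a repetition into a period. Suppose that $0\le n<n'\le N$ and that $\sigma^n\omega$ and $\sigma^{n'}\omega$ both begin with a word $\zeta$, possibly empty. Put $v=\omega_1^n$ and $w=\omega_{n+1}^{n'}$. Then $\qint(v,w)\le Q$, and both $\omega$ and $vw^\infty$ begin with $vw\zeta$. By \eqref{qint} and \eqref{eta},
\[
|x-\pi(vw^\infty)|\lesssim\qint(v,w)^{\gamma-1}\,G,\qquad G:=e^{-\eta(\omega_1^{n'})}|\lambda_\zeta|.
\]
Since $\gamma<1$, this remains true for any smaller denominator. So it suffices to arrange that $G\lesssim\Psi_c(Q)$.

Suppose that $\omega_1^N$ has $t$ nonextremal letters. They cut it into words $W_0,\dots,W_t$ over $E_*$, whose lengths $L_j\ge0$ satisfy $\sum_j(L_j+1)=N+1$.

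Let $E_*=\{a\}$. If $t\ge\sqrt N$, take $n'=N$ and $\zeta$ empty. Otherwise some $L_j$ is at least $\sqrt N-2$, and we use the two occurrences of $\zeta=a^{L_j-1}$ in $W_j$. In both cases $-\log G\gtrsim\sqrt N$.

Let $\#E_*\ge2$, and put $\theta=e^{-\eta_0\delta_*}<1$. Some $j$ satisfies $L_j+1\ge(1-\theta)\theta^jN$. If $L_j$ is below a suitable constant, then $\theta^j\lesssim1/N$, and $n'=N$ with $\zeta$ empty gives $G^{\delta_*}\lesssim1/N$. Otherwise put $\rho=3/(m_0L_j)$, so that $\#P(\rho)\le L_j/3$. At each of the first $\lfloor L_j/2\rfloor$ positions of $W_j$ there begins a member of $P(\rho)$ contained in $W_j$. Hence some $\zeta\in P(\rho)$ occurs twice in $W_j$. Since $j$ nonextremal letters precede $W_j$, we get $G^{\delta_*}\le\theta^j\rho\lesssim1/N$.
\end{proof}

\section{Sharpness for the intrinsic denominator}

\begin{theorem}\label{sharp}
Let the IFS be strongly separated. There is $C>0$ such that for each large $Q$ there is $x\in J$ with
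\[
|x-\pi(vw^\infty)|\gtrsim\qint(v,w)^{\gamma-1}\Psi_C(Q)\qquad\text{whenever }\qint(v,w)\le Q.
\]
\end{theorem}

We need a substitute for de Bruijn words when the letters have unequal weights. Passing to a subsystem with equal weights, as is done for a related problem in \cite{KWY}, would lose a small power. Instead we list words in the manner of Champernowne and separate them by synchronizing runs, as in \cite{Gilbert}.

\begin{lemma}\label{word}
Let $\#E_*\ge2$. There is $c>0$ such that for every small $\eps>0$ there is a word $W$ over $E_*$, of length $\gtrsim1/\eps$, in which no word of weight at most $c\eps$ occurs twice.
\end{lemma}

\begin{proof}
Fix distinct $a,b\in E_*$. Let $r\asymp\log(1/\eps)$ be the greatest length of a member of $P(\eps)$, and let $k$ be minimal with $m(a)^k\le1/(2r)$. Let $\mathcal T$ be the set of words $y$ over $E_*$ that do not contain $a^k$ and satisfy $m(a^ky)>\eps$. It is closed under taking prefixes, so it is a finite tree.

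Put $\rho=\eps/(m_0m(a)^k)\asymp\eps r$. The members of $P(\rho)$ containing $a^k$ have total weight at most $rm(a)^k\le1/2$, and the other members lie in $\mathcal T$. So $\mathcal T$ contains at least $1/(2\rho)$ words of length $\asymp r$, and $\sum_{y\in\mathcal T}|y|\gtrsim1/\eps$.

Let $y_0,\dots,y_T$ be a closed walk that crosses each edge of $\mathcal T$ once in each direction. Let $z_i$ be the shorter of $y_{i-1}$ and $y_i$. Fix $M$ so that all words of length $M$ have weight at most $m(a)$. The \emph{type} of step $i$ consists of its direction, the letter added or removed, and $|z_i|\bmod M$. A step is determined by its type together with either $y_i$ or $z_i$. Encode the types by distinct words over $\{a,b\}$ of one fixed length, and let $f_i$ encode the type of step $i$. Let $k_i>k$ be minimal with $m(a^{k_i}z_i)\le\eps$, and put
\[
Y_i=b\,f_i\,b\,y_i\,b,\qquad W=a^{k_1}Y_1\,a^{k_2}Y_2\cdots a^{k_T}Y_T.
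\]
Then $|W|\gtrsim1/\eps$. The words $Y_i$ are distinct, begin and end with $b$, and for small $\eps$ do not contain $a^k$. Moreover
\begin{equation}\label{weights}
m(a^{k_i}Y_i)\asymp m(Y_{i-1}a^{k_i})\asymp\eps.
\end{equation}
Suppose that $\zeta$ occurs twice in $W$ and that $m(\zeta)\le c\eps$, where $c$ is small.

\emph{Case 1: $\zeta$ contains no word $ba^jb$ with $j\ge k$.} Each occurrence of $\zeta$ then meets at most one $Y_i$, and by \eqref{weights} it contains all of some $Y_i$. This $Y_i$ is obtained by deleting the runs of $a$ at the two ends of $\zeta$. So $\zeta$ determines its own position, a contradiction.

\emph{Case 2: $\zeta=\zeta'a^j\zeta''$, where $j\ge k$, $\zeta'$ ends with $b$ and $\zeta''$ begins with $b$.} In the two occurrences, this run is $a^{k_i}$ and $a^{k_{i'}}$ for some $i\ne i'$, and $k_i=k_{i'}=j$. The word $\zeta'$ is not longer than both $Y_{i-1}$ and $Y_{i'-1}$. Otherwise these two words would be equal, or the longer would contain the run of $a$ that precedes the shorter. Hence $m(\zeta'a^j)\gtrsim\eps$ by \eqref{weights}, and so $m(\zeta'')\lesssim c$. For small $c$, the word $\zeta''$ is therefore long enough to force $f_i=f_{i'}$.

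Thus $z_i\neq z_{i'}$ and $|z_i|\equiv|z_{i'}|\pmod M$. Say $|z_i|\le|z_{i'}|$. Around the two runs, $W$ reads $z_iVz_i$ and $z_{i'}Vz_{i'}$, where $V=e\,b\,a^jb\,f_i\,b$ and $e$ is the removed letter, or is empty if a letter was added. Suppose that $\zeta$ extends $s\ge0$ letters to the left of $V$ and $s'\ge0$ letters to the right.

If $s+s'<|z_i|$, then $m(\zeta)\ge m(z_iV)\gtrsim\eps$, a contradiction. Otherwise $z_i=z'z''$, where $z'$ is a prefix and $z''$ a suffix of $z_{i'}$. Then $z_{i'}$ arises from $z_i$ by inserting at least $M$ letters, so $m(z_{i'})\le m(a)m(z_i)$. This contradicts $k_i=k_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We reduce the problem to repetitions, as in \cite[Section 4]{FS}. Choose $N\asymp\log Q$ so that $\qint(v,w)\le Q$ implies $|vw|\le N$. Let $x=\pi(\omega)$, and let $\xi$ be the longest common prefix of $\omega$ and $vw^\infty$. Strong separation gives $|x-\pi(vw^\infty)|\gtrsim|\lambda_\xi|$. Either $\xi$ is a prefix of $vw$, in which case we let $\zeta$ be empty, or $\xi=vw\zeta$ with $\zeta$ a common prefix of $\sigma^{|v|}\omega$ and $\sigma^{|vw|}\omega$. In both cases \eqref{eta} gives
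\[
|\lambda_\xi|\ge q_{vw}^{\gamma-1}e^{-\eta(\omega_1^N)}|\lambda_\zeta|.
\]
It remains to find $\omega$ such that $e^{-\eta(\omega_1^N)}|\lambda_\zeta|\gtrsim\Psi_C(Q)$ for every common prefix $\zeta$ of two of the shifts $\sigma^n\omega$, $0\le n\le N$.

If $E_*=\{a\}$, choose $b\ne a$ and let $\omega=ab\,a^2b\,a^3b\cdots$. Then $\eta(\omega_1^N)\lesssim\sqrt N$. Each word $ba^jb$ occurs at most once, so $\zeta$ contains at most one $b$ and $|\zeta|\lesssim\sqrt N$.

If $\#E_*\ge2$, apply Lemma \ref{word} with $\eps\asymp1/N$ chosen so that $|W|\ge2N$. Let $\omega\in E_*^\N$ begin with $W$, so that $\eta(\omega_1^N)=0$. If $m(\zeta)\le c\eps$, then the prefix of $\zeta$ lying in $P(c\eps)$ has length $O(\log N)$ and occurs twice inside $W$, which is impossible. Hence $|\lambda_\zeta|\gtrsim N^{-1/\delta_*}$.
\end{proof}

\section{The reduced denominator}

\begin{theorem}\label{power}
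Suppose that the fractions $p_a/q_a$ are reduced and that every extremal letter is resonant. There are $\kappa,Q_0>0$ such that for all $x\in J$ and $Q\ge Q_0$, some $p/q\in J$ with $q\le Q$ satisfies $|x-p/q|\le Q^{\gamma-1-\kappa}$. It can be chosen to have an eventually periodic coding of period $O(\log Q)$.
\end{theorem}

Suppose that a prefix $w$ of the coding of $x$ contains the letter $a$ many times. We can then append many words with ratios in $\Z[1/p_a]$ at no cost, because their denominators cancel against $p_w$. We use the choice of these words to put an exponentially large common factor $d$ into the numerator and denominator of a periodic point. This requires reaching a prescribed residue modulo $d$ with $O(\log d)$ binary choices.

With a single multiplier, equidistribution modulo $d$ can take $\log d\log\log d$ steps \cite{CDG}, which is too many. We therefore insert a few more letters $a$, which supply a second multiplier. The proof of the next lemma combines the Fourier method of \cite{CDG} with counting of Erd\H os--Kahane type (see \cite{PSS}). Using a random walk on the exponents to obtain Fourier decay is an idea found in \cite{LS,VY,Tao}.

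\begin{lemma}\label{cover}
Let $\alpha,\beta$ be multiplicatively independent nonzero rationals of absolute value less than $1$, and let $\eps>0$. There is $C_\eps$ with the following property. For every large integer $d$ coprime to the numerators and denominators of $\alpha$ and $\beta$, there are $k\le C_\eps\log d$ and integers $0\le e_0\le\dots\le e_{k-1}\le\eps\log d$ such that the sums
\[
\sum_{i<k}j_i\,\alpha^{e_i}\beta^i,\qquad j_i\in\{0,1\},
\]
represent every residue modulo $d$.
\end{lemma}

\begin{proof}
In this proof implied constants depend only on $\alpha$ and $\beta$. Let $L$ be a large integer. Then $\alpha\beta^L$ and $\alpha^2\beta^L$ have the same primes in their denominators.

Define a random sequence $g_0=1,g_1,g_2,\dots$ whose steps come in \emph{blocks} of $L$. The first $L-1$ steps of a block multiply by $\beta$. The last step multiplies by $\alpha\beta$ or $\alpha^2\beta$, according to an independent fair coin. Put
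\[
n_*=\Bigl\lceil\frac{\log d}{L\log(1/|\beta|)}\Bigr\rceil,
\]
so that any $n_*$ consecutive blocks multiply by a number of absolute value less than $1/d$. For a residue $h\not\equiv0$, let $x_i\ne0$ be the integer in $(-d/2,d/2]$ congruent to $hg_i$ modulo $d$, and put
\[
F(h)=\mathbb E\prod_{i=0}^{3n_*L}|\cos(\pi x_i/d)|.
\]
We will show that $\sum_{h\not\equiv0}F(h)^M\le1/2$ for some $M\lesssim\log L$.

\smallskip
\emph{Step 1: carries.} Define the \emph{carry} $c_i$ by $x_{i+1}=(g_{i+1}/g_i)x_i+dc_i$. Then
\begin{equation}\label{carry}
\frac{x_j}{g_j}=\frac{x_i}{g_i}+d\sum_{i\le t<j}\frac{c_t}{g_{t+1}}\qquad(i\le j).
\end{equation}
We have $|c_i|\le1$, and the denominator of $c_i$ divides that of $g_{i+1}/g_i$. So the carries take $O(1)$ values, and $c_i\ne0$ implies $\max(|x_i|,|x_{i+1}|)\gtrsim d$. Consequently there is $\chi>0$, depending only on $\alpha$ and $\beta$, such that the product defining $F(h)$ is at most $e^{-2\chi U}$, where $U$ is the number of nonzero carries in the first $3n_*$ blocks.

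\smallskip
\emph{Step 2: rounds and records.} We group the blocks into consecutive \emph{rounds}, the first starting at index $0$. Suppose that a round starts at index $i_0$. Put $X=x_{i_0}$ and $\Gamma_n=g_{i_0+nL}/g_{i_0}$. Let $\tau\ge1$ be minimal with $X\Gamma_\tau\notin\Z$. Then $\tau\le n_*$, and $x_{i_0+(\tau-1)L}=X\Gamma_{\tau-1}$. Put $s=\lfloor\log_2\tau\rfloor$. The round consists of $\tau+s$ blocks, and its \emph{tail} consists of the last $s+1$ of them. Let $u$ be the number of nonzero carries in the tail. Since $X\Gamma_\tau\notin\Z$, we have $u\ge1$.

The \emph{record} of the round consists of $\tau$, $\Gamma_{\tau-1}$, and the coins and carries of the tail. Its \emph{cost} is $\tau L^u$. For large $L$, the number of records with given $\tau$ and $u$ is at most
\[
\tau\,2^{s+1}\binom{(s+1)L}{u}O(1)^u\le\tau\,(2e)^{s+1}O(L)^u\le\tau^4L^{2u}.
\]
So the sum of $(\text{cost})^{-6}$ over all records is at most $1/3$.

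Stop after the first round at whose end at least $n_*$ blocks have elapsed. This happens at an index $j\le3n_*L$. By \eqref{carry}, the list of records determines $g_j$ and $x_j-g_jx_0$. Since $|g_jx_0|<1/2$, it determines the integer $x_j$, and hence $h$. Let $S(h)\geq1$ be the least product of the costs over all outcomes of the coins. It follows that
\begin{equation}\label{kraft}
\sum_{h\not\equiv0}S(h)^{-6}\le\sum_{n\ge1}3^{-n}=\frac12.
\end{equation}

\smallskip
\emph{Step 3: a long round usually has many carries.} Put $\nu=\chi/(21\log L)$. We claim that for large $L$, conditionally on everything before a given round,
\begin{equation}\label{round}
\mathbb E\bigl[e^{-2\chi u}(\tau L^u)^\nu\bigr]\le1.
\end{equation}
The integrand is at most $e^{-\chi}$ if $\tau\le L^{20u}$, and it is always at most $\tau^\nu$. Fix $s$, and consider the event
\[
\mathcal B_s=\{2^s\le\tau<2^{s+1},\ \tau>L^{20u}\}.
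\]
It is empty unless $2^{s+1}>L^{20}$.

Some prime $\ell$ satisfies $|X\Gamma_\tau|_\ell>1$. It divides the denominator of one, hence of both, of $\alpha\beta^L$ and $\alpha^2\beta^L$. So there are $O(1)$ possibilities for $\ell$, and every block multiplies $\ell$-adic absolute values by at least $\ell$. Put $i_1=i_0+\tau L$. Apply \eqref{carry} to the tail and multiply by $g_{i_1}$. Since $x_{i_1+sL}$ is an integer, we obtain
\begin{equation}\label{ladic}
|X\Gamma_\tau-y|_\ell\le\ell^{-s},\qquad y=-d\sum_{t\text{ in the tail}}c_t\,\frac{g_{i_1}}{g_{t+1}}.
\end{equation}

The number $y$ is determined by the positions within the tail of the nonzero carries, their values, and the exponents of $\alpha$ in $g_{t+1}/g_{i_1}$ at those positions. These exponents form a nondecreasing sequence in $[-2,2s]$. We use $\binom Nu\le B^ue^{N/B}$, with $B=L^2$ and with $B=L$. For given $u$, the number of possible $y$ is then at most
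\[
\binom{(s+1)L}{u}\binom{2s+2+u}{u}O(1)^u\le L^{4u}e^{3(s+1)/L}.
\]
On $\mathcal B_s$ we have $L^{4u}<2^{(s+1)/5}$. Summing over $u$, we find that $y$ then lies in a fixed set of size $O(2^{s/4})$.

Fix $\ell$ and $y$. The $\ell$-adic units in $\langle\alpha,\beta\rangle\cong\Z^2$ form a cyclic group, with a generator $\xi\ne\pm1$ that does not depend on $L$. Suppose that two values $\Gamma,\Gamma'$ of $\Gamma_\tau$ both satisfy \eqref{ladic} and $|X\Gamma_\tau|_\ell>1$. Then $|\Gamma/\Gamma'-1|_\ell<\ell^{-s}$, so $\Gamma/\Gamma'=\xi^n$ for some $n$. Lifting the exponent gives $v_\ell(\xi^n-1)\le v_\ell(n)+O(1)$, whence $v_\ell(n)\ge s-O(1)$. On the other hand $|n|\lesssim L2^s$, because $\tau<2^{s+1}$. So only $O(L)$ values of $\Gamma_\tau$ are possible. Each of them determines $\tau\ge2^s$ and the number of heads among the first $\tau$ coins, so it has probability at most $2^{-s/2}$.

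Altogether $\mathbb P(\mathcal B_s)\lesssim L2^{-s/4}$. For large $L$ we have $\nu\le1/20$, and the left side of \eqref{round} is at most
\[
e^{-\chi}+O\Bigl(L\sum_{2^{s+1}>L^{20}}2^{-s/5}\Bigr)=e^{-\chi}+O(L^{-3})\le1.
\]

\smallskip
\emph{Step 4: conclusion.} There are at most $n_*$ rounds. By \eqref{round} and successive conditioning, the product of $e^{-2\chi u}(\tau L^u)^\nu$ over the rounds has expectation at most $1$. With Step 1 this gives $F(h)\le S(h)^{-\nu}$. So \eqref{kraft} yields $\sum_{h\not\equiv0}F(h)^M\le1/2$ for $M=\lceil6/\nu\rceil\lesssim\log L$.

Take $M$ independent copies of $(g_i)_{0\le i\le3n_*L}$, numbered by $0\le n<M$. Multiply the $n$th copy by $\Theta^n$, where $\Theta=\alpha^{6n_*}\beta^{3n_*L+1}$, and concatenate them. The result has the form $(\alpha^{e_i}\beta^i)_{i<k}$ with $(e_i)$ nondecreasing. For large $d$,
\[
k=M(3n_*L+1)\lesssim\log L\,\log d,\qquad 0\le e_i\le6n_*M\lesssim\frac{\log L}{L}\log d.
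\]
Fix $L$ so large that $e_i\le\eps\log d$. Let $G_i$ be an integer congruent to $\alpha^{e_i}\beta^i$ modulo $d$. Since $\Theta$ is a unit modulo $d$, independence and H\"older's inequality give
\[
\mathbb E\sum_{h\not\equiv0}\prod_{i<k}|\cos(\pi hG_i/d)|=\sum_{h\not\equiv0}\prod_{n<M}F(\Theta^nh)\le\frac12.
\]
Choose an outcome for which the sum is at most $1/2$. By Fourier inversion on $\Z/d\Z$, every residue then has at least $2^k/(2d)>0$ representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
We show that there is $c>0$ such that, for every word $w$ of large length $n$, the set $u_w(J)$ contains a rational with a coding of period $O(n)$ and with denominator at most
\begin{equation}\label{goal}
|\lambda_w|^{-1/(1-\gamma)}e^{-cn}.
\end{equation}
This suffices. Indeed $n\asymp\log(1/|\lambda_w|)$, so \eqref{goal} is at most $|\lambda_w|^{-1/(1-\gamma+2\kappa)}$ for some $\kappa>0$. Let $w$ be the longest prefix of a coding of $x$ with $|\lambda_w|\ge Q^{\gamma-1-2\kappa}$. Then $q\le Q$ and $|x-p/q|\lesssim Q^{\gamma-1-2\kappa}$.

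By \eqref{eta}, $q_w=(|\lambda_w|e^{\eta(w)})^{-1/(1-\gamma)}$. Let $a$ be a letter that occurs at least $n/\#E$ times in $w$. If $a$ is not extremal, then $\eta(w)\gtrsim n$ and $\pi(wa^\infty)$ satisfies \eqref{goal}. So let $a$ be extremal. It is enough to find a denominator at most $q_we^{-cn}$.

\smallskip
\emph{Two words with the same ratio.} Choose words $f,g$ with $u_{fg}\ne u_{gf}$ and $\lambda_f,\lambda_g\in\Z[1/p_a]$. Put
\[
b_0=fg,\qquad b_1=gf,\qquad\alpha=\lambda_a,\qquad\beta=\lambda_f\lambda_g,\qquad\Delta=t_{b_1}-t_{b_0}\ne0.
\]
A multiplicative relation between $\alpha$ and $\beta$ would read $\alpha^i=\beta^j$ with $i,j>0$. This is impossible, since $q_a\ge2$ is coprime to $p_a$. Fix $c_1\in(0,1)$, independent of $w$, such that
\begin{equation}\label{free}
p_w\beta^i\in\Z\qquad(0\le i\le c_1n).
\end{equation}
Fix also a prime $r$ larger than every prime in the numerators and denominators of $\Delta$ and of the $\lambda_b$, and in the denominators of the $t_b$, $b\in E$.

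\smallskip
\emph{The modulus.} Let $R$ be a multiple of $r$, and let $A,B\le n$ be positive multiples of $R$; all three are chosen below. Append fewer than $R$ copies of each letter to $w$, to get a word $w'$ in which every letter occurs a multiple of $R$ times. Then
\[
\Lambda:=\lambda_{w'}\alpha^A\beta^B=(Y/Z)^R
\]
with coprime integers $Y$ and $Z>|Y|$. Put $d=(Z^r-Y^r)/(Z-Y)$. Every prime factor of $d$ equals $r$ or is congruent to $1$ modulo $r$. So $\Delta$ and the $\lambda_b$ are units modulo $d$, the $t_b$ are defined modulo $d$, and $\Lambda\equiv1\pmod d$.

For $n$ large in terms of $R$, we have $|Y/Z|\le1/2$ and $|\lambda_w|^{-1}\le Z^R\le e^{O(n)}$. Therefore
\[
c_2n/R\le\log d\le c_3n/R,
\]
where $c_2,c_3>0$ do not depend on $R,A,B$. Put $\eps=c_2/(2c_3\log q_a)$, and take $C_\eps$ from Lemma \ref{cover}. Fix $R$ so large that $(C_\eps+\eps)c_3/R\le c_1/2$. Let $A$ be the least multiple of $R$ with $A\ge\eps c_3n/R$, and let $B$ be the greatest multiple of $R$ with $B\le c_1n$. For large $n$,
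\[
\eps\log d\le A\le n,\qquad C_\eps\log d\le B\le n.
\]

\smallskip
\emph{The periodic point.} Apply Lemma \ref{cover}, and extend its sequence to $e_0\le\dots\le e_{B-1}\le A$. For $j_0,\dots,j_{B-1}\in\{0,1\}$, consider the word
\[
W=w'\,a^{e_0}b_{j_0}\,a^{e_1-e_0}b_{j_1}\cdots a^{e_{B-1}-e_{B-2}}b_{j_{B-1}}\,a^{A-e_{B-1}}.
\]
It has length $O(n)$ and ratio $\Lambda$, and
\[
t_W=t+\lambda_{w'}\Delta\sum_{i<B}j_i\,\alpha^{e_i}\beta^i,
\]
where $t$ is the value of $t_W$ when all $j_i$ vanish. So we can choose the $j_i$ to make $t_W\equiv0\pmod d$.

Let $D_1$ be a common denominator of $t_{b_0}$, $t_{b_1}$ and the $t_b$, $b\in E$. Put $T=D_1q_{w'}q_a^A$. By \eqref{free}, $T\lambda_{w'}\alpha^e\beta^i\in D_1\Z$ for $0\le e\le A$ and $0\le i\le B$. The number $t_W-t_{w'}$ is a sum of products of such numbers $\lambda_{w'}\alpha^e\beta^i$ with $t_a$, $t_{b_0}$ or $t_{b_1}$. Hence $Tt_W$ and $T(1-\Lambda)$ are integers, and both are divisible by $d$. The point
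\[
\pi(W^\infty)=\frac{t_W}{1-\Lambda}\in u_w(J)
\]
therefore has denominator at most $2T/d\lesssim q_we^{-c_2n/(2R)}$. Since $R$ depends only on the IFS, the proof is complete.
\end{proof}

\section{Optimality of the exponent for short periods}\label{optimality}

Fishman and Simmons conjecture that every rational $p/q$ in the Cantor set has period $O(\log q)$, and they count the rationals with such periods by the divisor bound \cite[Section 5]{FS}. We combine their count with an $\ell$-adic spacing argument to show that the resonance hypothesis cannot be dropped from Theorem \ref{power} as stated in Section 4.

\begin{proposition}
Let the IFS be strongly separated, and suppose that for some extremal $a$ the integer $p_a$ is coprime to every $q_b$. For each $\kappa>0$ there is $x\in J$ with the following property. For every $K$ and all large $Q$, every rational $p/q=\pi(vw^\infty)$ with $q\le Q$ and $|w|\le K\log Q$ satisfies $|x-p/q|>Q^{\gamma-1-\kappa}$.
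\end{proposition}

\begin{proof}
Let $\mathcal R_Q$ be the set of these rationals. Here constants and $o(1)$ terms may depend on $K$ and $\kappa$. By \eqref{qint}, the reduced denominator of a member of $\mathcal R_Q$ is the product of a divisor of $q_w-p_w$ and an integer at most $Q$ composed of primes dividing $D\prod_bq_b$. There are $(\log Q)^{O(1)}$ choices for this integer and for the value of $q_w-p_w$, and that value is at most $Q^{O(1)}$. By the divisor bound, only $Q^{o(1)}$ reduced denominators occur.

Fix $b\ne a$, a large integer $L$ and a small $\eps>0$. Call $a^Lb$ and $ba^L$ \emph{blocks}. Suppose that $r_1\ne r_2$ in $\mathcal R_Q$ have the same reduced denominator $q$, and that their codings begin with the same word $\xi$ made of $n$ blocks. Write $r_i=u_\xi(r_i')$. Then $r_i'$ also has an eventually periodic coding of period at most $K\log Q$.

Yu's theorem on $\ell$-adic linear forms in logarithms \cite{Yu} gives $v_\ell(1-\lambda_w)\lesssim\log(2+|w|)$ for each fixed prime $\ell$ and all nonempty $w$. If $\ell\mid p_a$, then $\ell$ divides none of the integers $q_w$, so \eqref{qint} shows that $v_\ell(r_i')\ge-O(\log\log Q)$. The nonzero integer $q(r_1-r_2)=q\lambda_\xi(r_1'-r_2')$ therefore has absolute value at least $|p_a|^{Ln}Q^{-o(1)}$. It is also $O(Q|\lambda_a|^{Ln})$. Hence $q_a^{Ln}\le Q^{1+o(1)}$.

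Put $n_i=\lceil(1+i\eps)\log Q/(L\log q_a)\rceil$ for $i=1,2$. We have shown that each word of $n_1$ blocks begins the codings of at most $Q^{o(1)}$ members of $\mathcal R_Q$. Let $\omega$ be a concatenation of independent, uniformly chosen blocks. The probability that $\omega$ shares its first $n_2$ blocks with the coding of a member of $\mathcal R_Q$ is at most $Q^{o(1)}2^{n_1-n_2}$, which is summable over $Q=2^j$. By the Borel--Cantelli lemma and strong separation, almost surely
\[
\operatorname{dist}(\pi(\omega),\mathcal R_Q)\gtrsim|\lambda_a^L\lambda_b|^{n_2}\gtrsim Q^{-(1+2\eps)(1-\gamma+C/L)},\qquad C=\frac{\log(1/|\lambda_b|)}{\log q_a},
\]
for every $K\in\N$ and all large $Q=2^j$. Since $\mathcal R_Q$ increases with $Q$, the final bound extends to all large $Q$. Taking $\eps$ small and $L$ large completes the proof.
\end{proof}

\end{document}
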